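\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\advance\textwidth 20mm  \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -15mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title{On the Painlev\'e property of matrix Painlev\'e-4 systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

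\begin{abstract}
We classify the matrix systems of Painlev\'e-4 type whose solutions do not branch, allowing the coefficients to be arbitrary holomorphic functions of the independent variable. Up to equivalence, these are the three systems of Bobrova and Sokolov and their autonomous versions. All their solutions are meromorphic, of order at most four. For the three matrix Painlev\'e-2 equations of Adler and Sokolov the same method gives meromorphy and order at most three.
\end{abstract}

\section{Introduction}

The Painlev\'e equations were discovered by asking which differential equations have no movable branch points. Their matrix analogs are usually selected by a formal substitute for this question, the Painlev\'e--Kovalevskaya test \cite{BaS}. The test deals only with Laurent series of a prescribed kind. Passing it does not prove that the solutions are meromorphic, and a shortage of such series does not prove that they branch.

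Three matrix Painlev\'e-2 equations were obtained in this way in \cite{AS}. In the paper \cite{BS1}, Bobrova and Sokolov applied the test to the systems
\begin{equation}\label{BS}
\left\{\begin{array}{lcl}
u' &=& -u^2+2uv+\alpha[u,v]-2zu+b_1u+ub_2+b_3v+vb_4+b_5,\\[1mm]
v' &=& -v^2+2vu+\beta[v,u]+2zv+c_1v+vc_2+c_3u+uc_4+c_5,
\end{array}\right.
\end{equation}
with numbers $\alpha,\beta$ and constant $n\times n$ matrices $b_i,c_i$. For $n=1$ such systems give the fourth Painlev\'e equation. A system passes their test if its quadratic part has three \emph{maximal} formal solutions (series with a simple pole and $2n^2$ free constants), and all three remain maximal when the lower terms are added. Their main theorem reduces every such system to one of three normal forms. Lax pairs for these forms were constructed in \cite{BS2}. The Painlev\'e property of non-abelian systems of this kind is stated as an expectation in \cite{BS3}.

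In this paper we replace the test by the analytic property itself, prove both necessity and sufficiency, and enlarge the class of systems. Let $n\ge2$ and let $\Omega\subset\CC$ be a simply connected domain. We consider
\begin{equation}\label{gen}
\left\{\begin{array}{lcl}
u' &=& -u^2+2uv+\alpha[u,v]+L_1(u)+L_2(v)+b,\\[1mm]
v' &=& -v^2+2vu+\beta[v,u]+L_3(u)+L_4(v)+c.
\end{array}\right.
\end{equation}
Here $\alpha,\beta,b,c$ are arbitrary matrices and $L_1,\dots,L_4$ are arbitrary linear operators on $\Mat_n(\CC)$, all depending holomorphically on $z\in\Omega$. Numbers are identified with scalar matrices.

\begin{definition}
A system is \emph{free of branching} if every germ of a solution that can be continued holomorphically along a closed path in $\Omega$ returns to itself.
\end{definition}

This condition does not by itself exclude essential singularities or natural boundaries. For scalar $\alpha,\beta$, both the condition and the class \eqref{gen} are preserved by the transformations
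\begin{gather}
(u,v)\mapsto(v,u),\qquad (u,v)\mapsto(u^T,v^T),\qquad (u,v)\mapsto(-u,v-u),\label{T1}\\
u\mapsto S(u+Q_1)S^{-1},\qquad v\mapsto S(v+Q_2)S^{-1},\label{T2}\\
u(z)=\varphi'(z)\,\tilde u(\varphi(z)),\qquad v(z)=\varphi'(z)\,\tilde v(\varphi(z)).\label{T3}
\end{gather}
The matrices $S^{\pm1},Q_i$ and the scalar function $\varphi$ are holomorphic in $\Omega$, and $\varphi'$ has no zeros. We do not require $\varphi$ to be univalent: it serves as a new local coordinate on $\Omega$, again denoted by $z$.

Put $(m_1,m_2,m_3)=(\alpha+1,\,\beta+1,\,-\alpha-\beta-2)$. The maps \eqref{T1} respectively exchange $m_1$ and $m_2$, change all three signs, and exchange $m_2$ and $m_3$. Let $\Sigma$ be the set of thirteen pairs $(\alpha,\beta)$ for which this triple equals $(0,0,0)$, $(1,-2,1)$ or $(1,-1,0)$, up to order and a common sign. Its three orbits are represented by the pairs $(-1,-1)$, $(0,-3)$ and $(0,-2)$. This set appears in \cite{SW} in connection with symmetries and in \cite{BS1} in connection with maximal solutions.

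\begin{theorem}\label{main}
For a system \eqref{gen} with $n\ge2$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] The system is free of branching.
\item[\rm(b)] Every local solution extends to a meromorphic solution in $\Omega$.
\item[\rm(c)] The coefficients $\alpha,\beta$ are constant scalars, $(\alpha,\beta)\in\Sigma$, and transformations \eqref{T1}--\eqref{T3} reduce the system to one of
\end{itemize}
\begin{align}
&\left\{\begin{array}{lcl}
u' &=& -u^2+uv+vu-\theta u+hu+\gamma_1,\\[1mm]
v' &=& -v^2+uv+vu+\theta v-vh+\gamma_2,
\end{array}\right.\tag*{$\mathrm P_4^0$}\label{P0}\\[1mm]
&\left\{\begin{array}{lcl}
u' &=& -u^2+2uv-\theta u+h,\\[1mm]
v' &=& -v^2+2uv+\theta v+h+\gamma,
\end{array}\right.\tag*{$\mathrm P_4^1$}\label{P1}\\[1mm]
&\left\{\begin{array}{lcl}
u' &=& -u^2+2uv-\theta u+h_2,\\[1mm]
v' &=& -v^2+3uv-vu+\theta v+h_1u+2h_2+\gamma,
\end{array}\right.\qquad [h_2,h_1]=-\kappa h_1.\tag*{$\mathrm P_4^2$}\label{P2}
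\end{align}
Here $\theta=\kappa z+\tau$, the parameters $\kappa,\tau,\gamma,\gamma_i$ are complex numbers, and $h,h_i$ are constant matrices.
\end{theorem}

If $\kappa\ne0$, an affine change of $z$ gives $\theta=2z$, and these are the three systems of \cite{BS1}. If $\kappa=0$, they are autonomous. The implication (b)$\Rightarrow$(a) is trivial. The implication (c)$\Rightarrow$(b) is contained in the next result, where $T(r)$ is the Nevanlinna characteristic.

\begin{theorem}\label{growth}
For all values of the parameters, every solution of \ref{P0}, \ref{P1} or \ref{P2} is meromorphic in $\CC$. Its entries satisfy $T(r)=O(r^4)$, and $T(r)=O(r^2)$ if $\kappa=0$.
\end{theorem}

The exponent $4$ is the one in the order estimate for the scalar equation, due to Shimomura \cite{Sh} and Steinmetz \cite{St}. In particular, the passage to matrices does not raise this bound.

\begin{corollary}\label{cor}
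A system \eqref{BS} with $n\ge2$ passes the test of \cite{BS1} if and only if all its solutions are meromorphic in $\CC$.
\end{corollary}

\begin{remark}
The poles need not be simple. Let all the parameters $h,h_i,\gamma,\gamma_i$ vanish, let $\omega''=-\theta\omega'$, $\omega(0)=0$, $\omega'(0)=1$, and let $X$ be a nilpotent Jordan block of size $n$. Then $u=\omega'(\omega+X)^{-1}$, $v=0$ solves all three systems and has a pole of order $n$.
\end{remark}

Scalar quadratic systems without movable branching were classified by Bureau; see the revision \cite{Gu}. In the matrix case, meromorphy is known in some instances. Bertola, Cafasso and Rubtsov \cite{BCR} deduce it from isomonodromy for Hamiltonian matrix Painlev\'e systems, which include \ref{P0} with $h=0$, $\kappa\neq0$. They also study the Stokes data of the equation $\mathrm P_2^0$ of Section~\ref{sec5}. Domrin \cite{Do} and Shumkin \cite{Shu} prove meromorphic extension for matrix soliton equations, and this applies to self-similar solutions, as in the scalar argument of \cite{DSS}. We claim no novelty for meromorphy in the cases covered by these works. Our proof is independent of them, treats all matrix parameters and gives the growth estimate.

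Sections \ref{sec2} and \ref{sec3} prove (a)$\Rightarrow$(c), first for the quadratic part and then for the lower terms. This division and the use of residues of rank one come from \cite{BS1}, but the proof does not rely on the classification obtained there. Theorem~\ref{growth} is proved in Section~\ref{sec4}. In Section~\ref{sec5} we treat the matrix Painlev\'e-2 equations.

\section{Painlev\'e property for homogeneous systems}\label{sec2}

Let $N_1,N_2$ be the quadratic parts of the two equations \eqref{gen}. We abbreviate the system as $\mathbf u'=\mathbf N(z,\mathbf u)+\mathbf L(z)\mathbf u+\mathbf b(z)$, where $\mathbf u=(u,v)$. The following lemma is a form of Painlev\'e's small parameter method.

\begin{lemma}\label{scale}
Let \eqref{gen} be free of branching, and let $z_0\in\Omega$.
\begin{itemize}
\item[\rm i)] The homogeneous system $d\mathbf w/dt=\mathbf N(z_0,\mathbf w)$ is free of branching in $\CC$.
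\item[\rm ii)] Let $k\ge0$, and suppose that $\sum_{j=-1}^{k-1}\mathbf u_j(z-z_0)^j$ satisfies \eqref{gen} up to $O((z-z_0)^{k-1})$. Then a term $\mathbf u_k(z-z_0)^k$ can be added so that the error becomes $O((z-z_0)^{k})$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $z=z_0+\varepsilon t$, $\mathbf u=\varepsilon^{-1}\mathbf w$ gives
\[
d\mathbf w/dt=\mathbf N(z_0+\varepsilon t,\mathbf w)+\varepsilon\,\mathbf L(z_0+\varepsilon t)\mathbf w+\varepsilon^2\,\mathbf b(z_0+\varepsilon t).
\]
Suppose that a solution for $\varepsilon=0$ continues along a closed path, and let its initial value vary holomorphically with $\varepsilon$. For small $\varepsilon$ the solution continues along the same path and is holomorphic in $\varepsilon$. It returns to its initial value for $\varepsilon\ne0$, and hence also for $\varepsilon=0$. This proves i).

In ii), the equation for $\mathbf u_k$ is $(k-\mathcal L)\mathbf u_k=\mathbf f$. Here $\mathcal L$ is the differential of $\mathbf N(z_0,\cdot)$ at $\mathbf u_{-1}$, and $\mathbf f$ is the coefficient of $(z-z_0)^{k-1}$ in the right side minus the left side of \eqref{gen}, evaluated on the given sum. The function $\mathbf p=\sum_{j=-1}^{k-1}\varepsilon^{j+1}\mathbf u_jt^j$ satisfies the rescaled system with error $\varepsilon^{k+1}t^{k-1}\mathbf f+O(\varepsilon^{k+2})$. Let $\mathbf w$ be the exact solution equal to $\mathbf p$ at $t=1$. Along the circle $|t|=1$ we have
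\[
\mathbf w=\mathbf p+\varepsilon^{k+1}\mathbf y+O(\varepsilon^{k+2}),\qquad t\,d\mathbf y/dt=\mathcal L\mathbf y+t^k\mathbf f .
\]
Since $\mathbf w$ is single-valued on the circle, so is $\mathbf y$. Its $k$-th Fourier coefficient is the required $\mathbf u_k$.
\end{proof}

In this section and the next, $e$ is an arbitrary idempotent matrix of rank one and $f=1-e$. Note that $eXe=\tr(Xe)\,e$ for every matrix $X$.

\begin{proposition}\label{hom}
If \eqref{gen} is free of branching, then $\alpha,\beta$ are constant scalars and $(\alpha,\beta)\in\Sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{scale} and continuity in $z_0$, it is enough to consider the homogeneous system with constant matrices $\alpha,\beta$. Its independent variable is $t$.

The system has the solution $u=e/t$, $v=0$. All solutions of the variational equations along it are single-valued, because the return map along the unit circle is the identity. The variation $Y$ of $v$ satisfies $tY'=2Ye+\beta[Y,e]$, so that $t(eYf)'=-\tr(\beta e)\,eYf$. Hence $\tr(\beta e)$ is an integer. The idempotents of rank one form a connected set and span $\Mat_n(\CC)$. Therefore $\beta$ is a scalar and an integer. Exchanging $u$ and $v$, we get the same for $\alpha$.

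Now consider
\[
u=\frac1t\mat{1}{x}{0}{0},\qquad v=\frac1{t-1}\mat{0}{y}{0}{1},
\]
bordered by zeros if $n>2$. For these matrices the system becomes
\[
x'=(\alpha+2)\,\frac{x+y}{t-1},\qquad y'=-\beta\,\frac{x+y}{t}.
\]
It has a solution with
\[
x+y=t^{-\beta}(t-1)^{\alpha+2},\qquad x=(\alpha+2)\int t^{-\beta}(t-1)^{\alpha+1}\,dt .
\]
If $\beta\ge1$ and $\alpha\le-3$, the integrand has a nonzero residue at $t=0$, since no Taylor coefficient of $(t-1)^{\alpha+1}$ vanishes. Then the solution branches. Thus $m_2\ge2$ implies $m_1\ge-1$.

The same implication holds after any permutation of the $m_i$ and a common change of sign. If some $|m_i|\ge2$, we may therefore assume that $m_2\ge2$ and $m_1,m_3\ge-1$. As the sum is zero, the triple is $(-1,2,-1)$. Otherwise all $m_i$ lie in $\{-1,0,1\}$. In both cases $(\alpha,\beta)\in\Sigma$.
\end{proof}

\section{Inhomogeneous systems of \texorpdfstring{$\mathrm P_4$}{P4} type}\label{sec3}

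Throughout this section the system is free of branching. By Proposition \ref{hom}, it suffices to study the pairs $(\alpha,\beta)=(-1,-1)$, $(0,-3)$ and $(0,-2)$. We substitute
\[
u=p\,t^{-1}+x_0+x_1t+\cdots,\qquad v=q\,t^{-1}+y_0+y_1t+\cdots,\qquad t=z-z_0,
\]
where $(p,q)$ is $(e,0)$, $(0,e)$ or $(1,0)$. Each of these pairs satisfies the equations of order $t^{-2}$. By Lemma \ref{scale}, the linear system for $(x_k,y_k)$ is solvable for every choice of solutions of the preceding systems. Coefficients in these systems are evaluated at $z_0$, which is arbitrary.

\begin{lemma}\label{lin}
{\rm i)} If $fXe=0$ for all $e$, or $eXf=0$ for all $e$, then $X$ is scalar.

{\rm ii)} If a linear operator $L$ satisfies $fL(e)f=0$ for all $e$, then $L(X)=AX+XB$, where the matrices $A,B$ depend linearly on $L$.
\end{lemma}

\begin{proof}
In i), every nonzero vector is an eigenvector of $X$ or of $X^T$.

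In ii), write $e=\xi\eta$ with a column $\xi$ and a row $\eta$. The hypothesis says that $L(\xi\eta)\xi_1\in\CC\xi$ whenever $\eta\xi\ne0$ and $\eta\xi_1=0$. So for fixed $\eta$ and $\xi_1\in\ker\eta$, the linear map $\xi\mapsto L(\xi\eta)\xi_1$ is scalar. Let $\epsilon_i$ be the standard basis and put $L_{ij}\xi=L(\xi\epsilon_i^T)\epsilon_j$. Then $L_{ij}$ is scalar for $i\ne j$. Taking $\eta=(\epsilon_i+\epsilon_j)^T$ and $\xi_1=\epsilon_i-\epsilon_j$, we see that $L_{ii}-L_{jj}$ is scalar as well. Thus $L_{ij}=\delta_{ij}A+B_{ij}$ with $A=L_{11}$ and numbers $B_{ij}$, which is the claim.
\end{proof}

Take $(p,q)=(e,0)$ or $(0,e)$. In the equations of order $t^{-1}$, every term coming from $N_1,N_2$ has $e$ as a left or right factor. Hence $fL_i(e)f=0$ for all $i$, and the system has the form
\begin{equation}\label{two}
\left\{\begin{array}{lcl}
u' &=& N_1+b_1u+ub_2+b_3v+vb_4+b,\\[1mm]
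v' &=& N_2+c_1v+vc_2+c_3u+uc_4+c,
\end{array}\right.
\end{equation}
with holomorphic matrix coefficients. A scalar can be moved between a left coefficient and the corresponding right one. The linear terms transform as follows.
\begin{itemize}
\item Substituting $v+Q$ for $v$ adds $(-\alpha,\,2+\alpha,\,-1,\,-1,\,2+\beta,\,-\beta)\,Q$ to $(b_1,b_2,c_1,c_2,c_3,c_4)$ and does not change $b_3,b_4$. The rule for a shift of $u$ is obtained by exchanging $b_i\leftrightarrow c_i$ and $\alpha\leftrightarrow\beta$.
\item Conjugation by a solution of $S'=SK$ adds $(K,-K,K,-K)$ to $(b_1,b_2,c_1,c_2)$ and then conjugates all coefficients by $S$.
\item The change \eqref{T3} subtracts $\varphi''/\varphi'$ from $b_1$ and $c_2$ and then divides all $b_i,c_i$ by $\varphi'$. In particular, if $b_1+c_2$ is scalar, it can be made zero.
\end{itemize}

\begin{lemma}\label{const}
Let $\alpha,\beta$ be any constant scalars and let the system be
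\begin{equation}\label{Hform}
u'=N_1-Hu+b,\qquad v'=N_2+vH+c.
\end{equation}
If $[H,c]\equiv0$, then $c$ is constant. If $[H,b]\equiv0$, then $b$ is constant.
\end{lemma}

\begin{proof}
For $(p,q)=(1,0)$ we find $y_0=0$, $x_0=-H/2$ and $y_1=-c$. The second equation at order $t$ reads
\[
2y_2=2y_2+2y_1x_0+\beta[y_1,x_0]+y_1H+c',
\]
so $c'=0$. For the second claim, pass to $(v^T,u^T)$.
\end{proof}

\subsection{Case \texorpdfstring{$\alpha=\beta=-1$}{alpha = beta = -1}}

Shift $u$ so that $b_4=0$, and take $(p,q)=(0,e)$. The equations of order $t^{-1}$ are
\[
ex_0+x_0e=-b_3e,\qquad ey_0+y_0e=(c_1-b_3)e+ec_2.
\]
They leave $X=fx_0f$ and $Y=fy_0f$ arbitrary and fix the other blocks independently of $X$ and $Y$. At order $t^0$ the first equation is $x_1-ex_1-x_1e=W$, where
\[
W=-x_0^2+x_0y_0+y_0x_0+b_1x_0+x_0b_2+b_3y_0+b_3'e+b .
\]
Hence $fWe=eWf=0$. The only term of $fWe$ that contains $Y$ is $-Yb_3e$. By Lemma~\ref{lin}, $b_3$ is scalar, and a scalar shift of $u$ gives $b_3=b_4=0$. Symmetrically, a shift of $v$ gives $c_3=c_4=0$.

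Repeating the computation for the new system, we have $x_0=X$ and
\[
fWe=X(c_1+b_2)e+fbe,\qquad eWf=e(c_2+b_1)X+ebf .
\]
Therefore $b$, $c_1+b_2$ and $c_2+b_1$ are scalar, and by symmetry so is $c$. Make $b_2=0$ by a conjugation, move the scalar $c_1$ into $c_2$, and make $b_1+c_2=0$ by \eqref{T3}. We arrive at \eqref{Hform} with scalar $b,c$. They are constant by Lemma~\ref{const}.

Finally, the variables $U=v-u-H$, $V=-u$ satisfy
\[
U'=-U^2+UV+VU-HU+(c-b-H'),\qquad V'=-V^2+UV+VU+VH-b .
\]
This system has the same form, so the argument above shows that its free terms are constant scalars. Thus $H'$ is a constant scalar, $H=\theta-h$, and the system is \ref{P0}.

\subsection{Systems with \texorpdfstring{$\alpha=0$}{alpha = 0}}

For $(p,q)=(0,e)$, the first equation at order $t^{-1}$ is $2x_0e+b_3e+eb_4=0$. It gives $eb_4f=0$, so $b_4$ is scalar. A shift of $u$ then makes $b_3=b_4=0$.

\begin{lemma}\label{zero}
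Let $\alpha=0$ and $b_3=b_4=0$. Then $2b_2+3c_1+c_2$ is scalar. If moreover $b_2=c_1=0$, then $c_4$ and $c+(1+\beta)b$ are scalar and $b'=(b_1+c_2)b$.
\end{lemma}

\begin{proof}
Shifts of $v$ and conjugations preserve $2b_2+3c_1+c_2$ up to conjugacy. The choice $Q=-b_2-c_1$, $K=-b_2-2c_1$ makes $b_2=c_1=0$, so we may assume this. Take $(p,q)=(0,e)$. At order $t^{-1}$,
\[
x_0e=0,\qquad ey_0+y_0e=(2+\beta)ex_0+ec_2 .
\]
We can choose $x_0=\xi f$ and $fy_0=\eta f$ with arbitrary numbers $\xi,\eta$. Then $2y_0e=\tr(c_2e)\,e$. At order $t^0$,
\begin{align*}
x_1(1-2e)&=-x_0^2+2x_0y_0+b_1x_0+b,\\
y_1+ey_1+y_1e&=-y_0^2+(2+\beta)(ex_1+y_0x_0)-\beta(x_1e+x_0y_0)\\
&\qquad+y_0c_2+ec_2'+c_3x_0+x_0c_4+c .
\end{align*}
It follows that $x_1e=-be$ and $2fy_1e=f(\beta b+\eta c_2+\xi c_4+c)e$. At order $t$ the first equation is
\[
2x_2f=-x_0x_1-x_1x_0+2x_1y_0+2x_0y_1+b_1x_1+b_1'x_0+b'.
\]
Multiplying it by $e$ on the right, we obtain
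\[
0=\xi\eta\,fc_2e+\xi^2fc_4e+\xi\,f\bigl(c+(1+\beta)b\bigr)e+\bigl(b'-b_1b-\tr(c_2e)\,b\bigr)e .
\]
Each of the four terms must vanish for all $e$. Now apply Lemma \ref{lin}.
\end{proof}

Make $b_2=c_1=0$ and move the scalar $c_4$ into $c_3$. A scalar shift of $v$ makes $c_3$ traceless. By Lemma \ref{zero}, the system becomes
\begin{equation}\label{NF}
\left\{\begin{array}{lcl}
u' &=& -u^2+2uv+(A-\theta)u+b,\\[1mm]
v' &=& -v^2+2vu+\beta[v,u]+\theta v+2ku-(1+\beta)b+\gamma,
\end{array}\right.\qquad b'=Ab,\quad \tr k=0 .
\end{equation}
At this stage $\theta,\gamma$ are scalar functions and $A,k,b$ are matrix functions. If $A$ is scalar, a change \eqref{T3} keeps this form and makes $A=0$, so that $b$ is constant.

\subsection{Case \texorpdfstring{$\alpha=0$, $\beta=-3$}{alpha = 0, beta = -3}}

Put $P=\frac12A-k-\theta$, $U=u-v-P$ and $V=-v$. Then
\begin{align*}
U'&=-U^2+2UV+(P+\theta)U-UP+\tilde b, & \tilde b&=P^2+\theta P-P'-b-\gamma,\\
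V'&=-V^2+3UV-VU+(3P+\theta+2k)V-VP-2kU+\tilde c, & \tilde c&=-2kP-2b-\gamma .
\end{align*}
Lemma \ref{zero} applies to this system too. Here $2b_2+3c_1+c_2=3(A-\theta)$, so $A$ is scalar. We may therefore assume from the start that $A=0$ and $b$ is constant.

Now $P=-k-\theta$, and the linear terms are $[P,U]+\theta U$ and $[P,V]-\theta V-2kU$. Conjugation by a solution of $S'=Sk$ removes the commutators. By the second part of Lemma \ref{zero}, $\tilde c-2\tilde b$ is scalar and $\tilde b'+[k,\tilde b]=0$. We have
\[
\tilde b=k^2+\theta k+k'+\theta'-b-\gamma,\qquad \tilde c-2\tilde b=\gamma-2k'-2\theta' .
\]
Since $k$ is traceless, the first condition gives $k'=0$. The second becomes $\theta'k-[k,b]+\theta''-\gamma'=0$. Separating the trace, we get
\[
[k,b]=\theta'k,\qquad \gamma'=\theta''.
\]
If $k\ne0$, then $\theta'$ is constant by the first relation. If $k=0$, then $\gamma$ is constant by Lemma~\ref{const}. In both cases $\gamma'=\theta''=0$, and \eqref{NF} is \ref{P2} with $h_1=2k$, $h_2=b$.

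\subsection{Case \texorpdfstring{$\alpha=0$, $\beta=-2$}{alpha = 0, beta = -2}}

For $(p,q)=(e,0)$, the second equation of \eqref{NF} at order $t^{-1}$ is $ey_0+ke=0$. Hence $k$ is scalar, that is, $k=0$. The variables $U=v^T$, $V=u^T$ satisfy
\[
U'=-U^2+2UV+\theta U+b^T+\gamma,\qquad V'=-V^2+2UV+V(A-\theta)^T+b^T .
\]
By Lemma \ref{zero}, $A$ is scalar, and we may assume that $A=0$. By Lemma \ref{const}, $b$ and $\gamma$ are constant. Finally, $U=-u$ and $V=v-u-\theta$ satisfy
\[
U'=-U^2+2UV+\theta U-b,\qquad V'=-V^2+UV+VU-\theta V+\gamma-\theta' .
\]
Lemma \ref{const} now gives $\theta''=0$, and \eqref{NF} is \ref{P1} with $h=b$. This completes the proof of (a)$\Rightarrow$(c).

\section{Meromorphy of solutions}\label{sec4}

For $\nu\ge2$, let $\cM_\nu$ be the field of meromorphic functions in $\CC$ with $T(r)=O(r^\nu)$. It is closed under translations and, by the lemma on the logarithmic derivative, under differentiation \cite{Ha}. It contains the entries of $e^{kz+\int\theta\,dz}$ for every constant matrix $k$. We say that a germ of a matrix function belongs to $\cM_\nu$ if all its entries extend to elements of $\cM_\nu$.

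\subsection{A factorization problem}

The Lax equations that we need have the form
\begin{equation}\label{lax}
[D,J]=0,\qquad M'=[D,M]-[J,R]-\kappa J,\qquad R'=[M+D,R].
\end{equation}
Here $J$ is a constant $2n\times2n$ matrix, and $D,M,R$ are holomorphic near a point $z_0$. We write these matrices in $n\times n$ blocks. Let $\Gamma$ be the solution of $\Gamma'=D\Gamma$, $\Gamma(z_0)=1$.

\begin{proposition}\label{fact}
Assume \eqref{lax} and put $\nu=4$. Then
\begin{itemize}
\item[\rm i)] $\Gamma^{-1}M\Gamma$ belongs to $\cM_\nu$;
\item[\rm ii)] if $k$ is a constant $m\times m$ matrix and an $m\times2n$ matrix $\ell$ satisfies $\ell'+\ell(M+D)=k\ell J$, then $\ell\,\Gamma$ belongs to $\cM_\nu$.
\end{itemize}
One can take $\nu=2$ if $\kappa=0$, and $\nu=3$ if $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
\end{proposition}

The link between meromorphy and the Birkhoff factorization is classical; see \cite{Ma,Mi} for isomonodromic deformations and \cite{RS} for isospectral ones. The determinant used below is the Toeplitz determinant of \cite{Wi}. For equations \eqref{lax} the deformation acts near infinity as a translation of the spectral parameter. This allows us to factorize on a single circle, with no Stokes data and no non-resonance conditions.

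\begin{proof}
Let $z_0=0$. The matrix $\Gamma$ commutes with $J$. Replacing $M,R,\ell$ by $\Gamma^{-1}M\Gamma$, $\Gamma^{-1}R\Gamma$, $\ell\,\Gamma$, we may assume that $D=0$ and $\Gamma=1$.

\medskip\noindent\textbf{\textbullet\ Factorization.}
Put $B=\zeta J+M$, $A=\zeta^{-1}R-B$ and $A_0(\zeta)=A(0,\zeta)$. Equations \eqref{lax} say that $A'-\kappa B_\zeta=[B,A]$. Let $E(z,\zeta)=\sum_{j\ge0}E_j(z)\zeta^j$ solve $E'=BE$, $E(0,\zeta)=1$. It is defined for small $z$ and is entire in $\zeta$. The function $\kappa E_\zeta-AE$ solves the same linear equation and equals $-A_0$ at $z=0$. So it equals $-EA_0$, and
\begin{equation}\label{char}
E'+\kappa E_\zeta=\zeta^{-1}RE-EA_0 .
\end{equation}
For $|\zeta|>|\kappa z|$ and $s$ on the segment $[0,z]$, put $\zeta_s=\zeta-\kappa(z-s)\ne0$. Let $G(z,\zeta)$ and $g(z,\zeta)$ be the values at $s=z$ of the solutions of
\[
\frac{dG}{ds}=\zeta_s^{-1}R(s)\,G,\qquad \frac{dg}{ds}=-g\,A_0(\zeta_s)
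\]
that equal $1$ at $s=0$. By \eqref{char}, $E(s,\zeta_s)$ satisfies the same equation as their product. Hence $E=Gg$ for small $z$. The factor $G$ is holomorphic at $\zeta=\infty$ and equals $1$ there. The factor $g$ depends only on the initial data. It is holomorphic and invertible in the whole domain $|\zeta|>|\kappa z|$, with no restriction on the size of $z$.

Fix $r\ge1$ and put $\rho=4(|\kappa|r+\|k\|+1)$. Below, $C$ denotes constants independent of $r$. If $|z|\le r$ and $\rho/2\le|\zeta|\le\rho$, then $1\le|\zeta_s|\le2\rho$. Thus $\|A_0(\zeta_s)\|\le C\rho$ and $\|g^{\pm1}\|\le e^{Cr\rho}$. If $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, conjugation by $\diag(1,\rho^{1/2})$ reduces the norm of $A_0$ to $C\rho^{1/2}$, so that $\|g^{\pm1}\|\le\rho^{1/2}e^{Cr\rho^{1/2}}$. In all three cases,
\begin{equation}\label{gbound}
\|g^{\pm1}\|\le e^{\Lambda},\qquad \Lambda=Cr^{\nu/2}\ge1 .
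\end{equation}

\medskip\noindent\textbf{\textbullet\ The Fredholm equation.}
Consider the $L^2$ space of matrix functions on the circle $|\zeta|=\rho$, with normalized measure and the Hilbert--Schmidt norm. Let $\Pi_+$ and $\Pi_-$ be the projections onto the non-negative and the negative powers of $\zeta$. On the image of $\Pi_+$ define
\[
\cK(z)X=\Pi_+\bigl(\Pi_-(Xg^{-1})\,g\bigr).
\]
Then $\cK(0)=0$. For small $z$ we have $\Pi_-(Eg^{-1})=G-1$, and therefore
\begin{equation}\label{fred}
(1-\cK(z))E=\Pi_+g .
\end{equation}

Let $|z|\le r$. By \eqref{gbound} and Cauchy's estimate on $|\zeta|=\rho/2$, the term with $\zeta^{-j}$ in the Laurent series of $g^{-1}$ has norm at most $2^{-j}e^\Lambda$ on $|\zeta|=\rho$. Discard from this series all powers below $-j$. This turns $\cK$ into an operator of rank at most $4n^2j$ and changes it by at most $2^{-j}e^{2\Lambda}$ in norm. It follows that $\cK(z)$ is a holomorphic family of trace class operators, and that its singular values $s_i$ satisfy
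\[
\prod_i(1+s_i)\le\prod_{j\ge0}\bigl(1+2^{-j}e^{2\Lambda}\bigr)^{4n^2}\le e^{C\Lambda^2}.
\]

We use the following standard facts \cite[Ch.~IV, \S1, and Ch.~V, \S5]{GK}. The determinant $\Delta(z)=\det(1-\cK(z))$ is holomorphic, and $1-\cK$ is invertible where $\Delta\ne0$. Both $|\Delta|$ and $\|\Delta\,(1-\cK)^{-1}\|$ are at most $\prod_i(1+s_i)$. Since $\Delta(0)=1$, the operator $\Delta\,(1-\cK)^{-1}$ extends holomorphically to $|z|\le r$.

Let $\lambda_j$ be numbers with $|\lambda_j|\le(\|k\|+1)^j$, and let $\psi(z)$ be an entry of $\sum_j\lambda_jE_j(z)$. This is the value at $E$ of a linear functional of norm at most $2$. By \eqref{fred}, $\psi=\psi_1/\Delta$, where $\psi_1$ and $\Delta$ are holomorphic in $|z|\le r$ and bounded there by $e^{C\Lambda^2}$. As $r$ is arbitrary, $\psi$ is meromorphic in $\CC$. Since $\Delta(0)=1$, Jensen's formula gives
\[
T(r,\psi)\le\max_{|z|=r}\,\log\max(|\psi_1|,|\Delta|)\le C\Lambda^2=O(r^\nu).
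\]
Thus $\psi\in\cM_\nu$.

\medskip\noindent\textbf{\textbullet\ Recovery of $M$ and $\ell$.}
In particular, $E_0$ belongs to $\cM_\nu$, and so does $M=E_0'E_0^{-1}$. This proves i). Next, $E_j'=ME_j+JE_{j-1}$, where $E_{-1}=0$. Therefore
\[
\Bigl(\sum_j(-k)^j\ell E_j\Bigr)'=\sum_j(-k)^j(\ell'+\ell M-k\ell J)E_j=0,
\]
and $\sum_j(-k)^j\ell E_j=\ell(0)$. This is a linear algebraic system for the entries of $\ell$. Its coefficients are functions of the same type as $\psi$, and its matrix is the identity at $z=0$. Cramer's rule proves ii).
\end{proof}

\begin{lemma}\label{tri}
Assume \eqref{lax}, and let $U=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$. Suppose that $\Gamma$ belongs to $\cM_\nu$ and that
\[
\widetilde B=U^{-1}(M+D)U-U^{-1}U'
\]
is block lower triangular. Then $u$ belongs to $\cM_\nu$.
\end{lemma}

\begin{proof}
Let $\Phi'=(M+D)\Phi$, $\Phi(z_0)=1$. Proposition \ref{fact} with $k=0$ and $\ell=\Phi^{-1}$ shows that $\Phi$ belongs to $\cM_\nu$. The matrix $U^{-1}\Phi\,U(z_0)$ is the normalized fundamental matrix for $\widetilde B$, so it is block lower triangular. Hence
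$u=(\Phi_{11}u(z_0)+\Phi_{12})(\Phi_{21}u(z_0)+\Phi_{22})^{-1}$.
\end{proof}

\subsection{Cases \texorpdfstring{$\mathrm P_4^0$ and $\mathrm P_4^1$}{P40 and P41}}

We use the Lax pairs of \cite{BS2}, renormalized and with the parameter $\kappa$ inserted. For all three systems,
\[
J=\mat1000,\qquad M=\mat{-\theta}{w}{1}{-a},\qquad D=\mat{d_1}00{d_2},\qquad R_{21}=v=d_1-d_2,
\]
where $a$ is constant and commutes with $d_2$. The equation for $M$ in \eqref{lax} then reduces to
\begin{equation}\label{weq}
w'=d_1w-wd_2-R_{12}.
\end{equation}
The matrix $\Gamma=\diag(\Gamma_1,\Gamma_2)$ is block diagonal, and the lower left block of $\Gamma^{-1}M\Gamma$ is $\Gamma_2^{-1}\Gamma_1$. So if one of $\Gamma_1,\Gamma_2$ belongs to $\cM_\nu$, then so do the other one and $d_1,d_2,v$.

For the first two systems put $R=U\left(\begin{smallmatrix}\lambda&0\\v&\mu\end{smallmatrix}\right)U^{-1}$, so that $R_{12}=u\mu-\lambda u-uvu$, and take
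\[
\begin{array}{c|cccccc}
 & a & d_1 & d_2 & w & \lambda & \mu\\ \hline
\mathrm P_4^0 & h & v+h & h & uv+\gamma_1 & \gamma_2 & 0\\
\mathrm P_4^1 & 0 & 0 & -v & uv+h & \gamma & [v,u]-h
\end{array}
\]
By the equations of the system, both sides of \eqref{weq} equal
\[
vuv+uvu+[h,uv]+\gamma_1v+\gamma_2u\qquad\text{and}\qquad u^2v+uv^2+hv+uh+\gamma u,
\]
respectively. The equation for $u$ says that
\[
\widetilde B=\mat{d_1-\theta-u}{0}{1}{d_2-a+u}.
\]
Since $\lambda$ is a constant scalar, the equation for $R$ in \eqref{lax} amounts to
\[
v'=(d_2-a+u)v-v(d_1-\theta-u)+\lambda-\mu,\qquad \mu'=[d_2-a+u,\,\mu].
\]
The first relation is the equation for $v$. The second is trivial for \ref{P0}. For \ref{P1} it follows from
\[
[v,u]'=[-v^2+2uv+h,\,u]+[v,\,-u^2+2uv+h]=\bigl[u-v,\,[v,u]-h\bigr].
\]
Thus \eqref{lax} holds. We have $\Gamma_2=e^{(z-z_0)h}$ for \ref{P0} and $\Gamma_1=1$ for \ref{P1}. Hence $\Gamma$ and $v$ belong to $\cM_\nu$, and so does $u$ by Lemma~\ref{tri}.

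\subsection{Case \texorpdfstring{$\mathrm P_4^2$}{P42}}

Put $k=h_1/2$, $a=0$, $d_1=u$, $d_2=u-v$ and $w=uv+ku+h_2$. Define
\[
\partial X=X'-[u,X],\qquad \nabla X=\partial X-Xv,\qquad R=\mat{w+\gamma}{-\nabla w}{v}{-w}.
\]
Relation \eqref{weq} and the diagonal blocks of the equation for $R$ hold by the definition of $\nabla$. The lower left block is the equation for $v$. The upper right block is
\begin{equation}\label{nabla}
\nabla^2w+\theta\nabla w=2w^2+\gamma w .
\end{equation}

To check it, put $s=u+k$ and $q=h_2+\gamma-\theta k-k^2$. The system gives
\begin{gather*}
\nabla u=w-(s+\theta)u,\qquad \partial s=2w+\gamma-s^2-\theta s-q,\\
\nabla w=u^2v+uku+uh_2+h_2u+\gamma u+kuv-\theta ku+kh_2=sw+qu .
\end{gather*}
Since $\nabla(XY)=(\partial X)Y+X\nabla Y$, we obtain
\[
\nabla^2w=(2w+\gamma)w-\theta\nabla w+(q'+[k,q])u .
\]
But $q'+[k,q]=[k,h_2]-\kappa k=0$. This proves \eqref{nabla}, and hence \eqref{lax}.

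In this case neither block of $\Gamma$ is known in advance. However, the block row $\ell_0=(1,\,-u)$ satisfies
\[
\ell_0'+\ell_0(M+D)=\bigl(-\theta,\ (\theta+k)u\bigr)=k\ell_0J-(\theta+k)\ell_0 .
\]
So part ii) of Proposition \ref{fact} applies to $\ell=e^{kz+\int\theta\,dz}\,\ell_0$. The first block of $\ell\,\Gamma$ shows that $\Gamma_1$ belongs to $\cM_\nu$. Then so do $u=d_1$ and $v$. Theorems \ref{growth} and \ref{main} are proved.

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Theorem 1]{BS1}, a system \eqref{BS} that passes the test is equivalent to one of \ref{P0}--\ref{P2} with $\theta=2z$. The equivalence consists of transformations \eqref{T1}--\eqref{T3} with entire coefficients, so Theorem~\ref{growth} applies.

Conversely, let all solutions be meromorphic. Then $(\alpha,\beta)\in\Sigma$ by Proposition \ref{hom}, and the quadratic part has three maximal solutions by \cite[Theorem 4]{BS1}. For the full system, the Laurent coefficients satisfy linear equations with the same operators $k-\mathcal L$. All these equations are solvable by Lemma \ref{scale}. Hence the number of free constants is unchanged.
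\end{proof}

\section{Matrix Painlev\'e-2 equations}\label{sec5}

The equations found in \cite{AS}, which are limits of \ref{P0}--\ref{P2} by \cite{BS1}, are
\begin{align}
y''&=2y^3+zy+by+yb+a, && a\in\CC,\tag*{$\mathrm P_2^0$}\label{Q0}\\
y''&=[y,y']+2y^3+zy+a,\tag*{$\mathrm P_2^1$}\label{Q1}\\
y''&=2[y,y']+2y^3+zy+by+yb+a, && [b,a]=2b.\tag*{$\mathrm P_2^2$}\label{Q2}
\end{align}
Apart from the restrictions shown, $a$ and $b$ are arbitrary constant matrices.

\begin{theorem}
Every solution of \ref{Q0}, \ref{Q1} or \ref{Q2} is meromorphic in $\CC$, and its entries satisfy $T(r)=O(r^3)$.
\end{theorem}

\begin{proof}
We use a form of the Lax pairs of \cite[Section 3]{BS2}. Let $(Z,k,\delta)$ be $(\frac z2+b,\,0,\,0)$, $(\frac z2,\,0,\,0)$ and $(\frac z2,\,\frac b3,\,y)$ for the three equations, respectively. Put
\[
c=\tfrac18(2a+1),\qquad w=y'+y^2+k,\qquad v=\tfrac12(w+Z),\qquad \partial X=X'-[\delta,X].
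\]
The three equations become
\[
v'=yv+vy+2c,\qquad v'=2yv+2c,\qquad \partial v=2(yv+ky+c).
\]
Take $\kappa=\frac12$ and
\[
J=\mat0100,\qquad M=\mat0{w-v}10,\qquad D=\mat\delta v0\delta,\qquad R_{21}=v .
\]
The equation for $M$ in \eqref{lax} reduces to $\partial v=R_{11}-R_{22}$. This is the lower left block of the equation for $R$, so only the equation for $R$ needs to be checked. We have $\Gamma=\left(\begin{smallmatrix}S&SF\\0&S\end{smallmatrix}\right)$ with $S'=\delta S$. The lower right block of $\Gamma^{-1}M\Gamma$ is $F$. Hence $F$ belongs to $\cM_3$ once \eqref{lax} is verified.

For \ref{Q0} and \ref{Q1}, let $U=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ and $R=U\left(\begin{smallmatrix}0&0\\v&\mu\end{smallmatrix}\right)U^{-1}$, where $\mu=-2c$ and $\mu=[v,y]-2c$, respectively. Then $\widetilde B=\left(\begin{smallmatrix}-y&0\\1&y\end{smallmatrix}\right)$, and the equation for $R$ amounts to
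\[
v'=yv+vy-\mu,\qquad \mu'=[y,\mu].
\]
The first relation is the equation itself. The second is trivial for \ref{Q0}. For \ref{Q1} it follows from $[v,y]'=[2yv+2c,\,y]-[v,y^2]=[y,\mu]$. Here $S=1$, so $\Gamma$ belongs to $\cM_3$ and Lemma~\ref{tri} applies.

For \ref{Q2}, put
\[
\sigma=yv+ky+c,\qquad \chi=y\sigma+cy+k(v-Z-k),\qquad R=\mat\sigma{-\chi}v{-\sigma}.
\]
Since $v$ and $w$ commute, the equation for $R$ amounts to
\[
\partial v=2\sigma,\qquad \partial\sigma=wv+\chi,\qquad \partial\chi=w\sigma+\sigma w .
\]
The first relation is the equation itself. The second follows from the first and from $\partial y=w-y^2-k$. For the third, we add the identities
\begin{align*}
\partial(y\sigma)&=w\sigma-k\sigma+ywv+ycy+yk(v-Z-k),\\
\partial(cy)&=cw-ck-ycy,\\
\partial\bigl(k(v-Z-k)\bigr)&=[k,y](v-Z-k)+k\bigl(2\sigma-\tfrac12-[k,y]\bigr).
\end{align*}
The sum is $w\sigma+\sigma w+[k,c]-\frac12k$, and $[k,c]=\frac1{12}[b,a]=\frac12k$. Thus \eqref{lax} holds. Finally, $\ell=(1,\,-y)$ satisfies $\ell'+\ell(M+D)=(0,\,k)=k\ell J$. By Proposition \ref{fact}, the first block $S$ of $\ell\,\Gamma$ belongs to $\cM_3$, and so does $y=S'S^{-1}$.
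\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} V.~E. Adler and V.~V. Sokolov. Matrix Painlev\'e II equations. \emph{Theoret. and Math. Phys.}, 207(2):560--571, 2021. arXiv:2012.05639.

\bibitem{BaS} S.~P. Balandin and V.~V. Sokolov. On the Painlev\'e test for non-Abelian equations. \emph{Phys. Lett. A}, 246:267--272, 1998.

\bibitem{BCR} M.~Bertola, M.~Cafasso and V.~Rubtsov. Noncommutative Painlev\'e equations and systems of Calogero type. \emph{Comm. Math. Phys.}, 363:503--530, 2018. arXiv:1710.00736.

\bibitem{BS1} I.~A. Bobrova and V.~V. Sokolov. On matrix Painlev\'e-4 equations. Part 1: Painlev\'e--Kovalevskaya test. arXiv:2107.11680, 2021.

\bibitem{BS2} I.~A. Bobrova and V.~V. Sokolov. On matrix Painlev\'e-4 equations. Part 2: Isomonodromic Lax pairs. arXiv:2110.12159, 2021.

\bibitem{BS3} I.~A. Bobrova and V.~V. Sokolov. On classification of non-abelian Painlev\'e type systems. arXiv:2303.10347, 2023.

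\bibitem{Do} A.~V. Domrin. On solutions to the matrix nonlinear Schr\"odinger equation. \emph{Zh. Vychisl. Mat. Mat. Fiz.}, 62(6):951--964, 2022.

\bibitem{DSS} A.~V. Domrin, B.~I. Suleimanov and M.~A. Shumkin. Global meromorphy of solutions of the Painlev\'e equations and their hierarchies. \emph{Trudy Mat. Inst. Steklova}, 311:106--122, 2020.

\bibitem{GK} I.~C. Gohberg and M.~G. Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. Amer. Math. Soc., 1969.

\bibitem{Gu} A.~Guillot. On Bureau's classification of quadratic differential equations in two variables free of movable critical points. arXiv:2407.03209, 2024.

\bibitem{Ha} W.~K. Hayman. \emph{Meromorphic Functions}. Clarendon Press, 1964.

\bibitem{Ma} B.~Malgrange. Sur les d\'eformations isomonodromiques, I, II. In \emph{Math\'ematique et Physique}, Progr. Math. 37. Birkh\"auser, 1983.

\bibitem{Mi} T.~Miwa. Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions. \emph{Publ. RIMS}, 17:703--721, 1981.

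\bibitem{RS} A.~G. Reyman and M.~A. Semenov-Tian-Shansky. Reduction of Hamiltonian systems, affine Lie algebras and Lax equations II. \emph{Invent. Math.}, 63:423--432, 1981.

\bibitem{Sh} S.~Shimomura. Growth of the first, the second and the fourth Painlev\'e transcendents. \emph{Math. Proc. Cambridge Philos. Soc.}, 134:259--269, 2003.

\bibitem{Shu} M.~A. Shumkin. On solutions of matrix soliton equations. \emph{Theoret. and Math. Phys.}, 215(1):457--467, 2023.

\bibitem{SW} V.~V. Sokolov and T.~Wolf. Non-commutative generalization of integrable quadratic ODE systems. \emph{Lett. Math. Phys.}, 110(3):533--553, 2020.

\bibitem{St} N.~Steinmetz. Value distribution of the Painlev\'e transcendents. \emph{Israel J. Math.}, 128:29--52, 2002.

\bibitem{Wi} H.~Widom. Asymptotic behavior of block Toeplitz matrices and determinants II. \emph{Adv. Math.}, 21:1--29, 1976.

\end{thebibliography}

\end{document}
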